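\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cli}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Extremal line bundles and Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H51, 14H60, 14H45, 14J28}

\keywords{algebraic curve, Clifford index, normal generation, extremal line bundle, rank two bundle, K3 surface.}

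\begin{abstract}
Let $C$ be a smooth curve of genus $g$ and Clifford index $c$, neither hyperelliptic nor bielliptic. Green and Lazarsfeld classified the extremal line bundles on $C$ when $g$ exceeds a quadratic function of $c$. We classify those of degree at least $g-1$ for all $g\ge 2c+5$. The main step is to show that in this range a stable rank two bundle with canonical determinant has at most $g-c$ sections. We deduce that an extremal line bundle with $h^1=h\ge 2$ can exist only if $g\le (c+6)^2/8+1$, and, for $h\ge 3$ and $c$ large, only if $g\le (c+2h+4)^2/(4h+1)-3$. Both bounds are attained for infinitely many $c$. Every $h\ge 2$ occurs on a curve lying on no $K3$ surface, which answers two questions of Choi, Kim and Kim.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 4$ and Clifford index $c$. A very ample line bundle $\cL$ on $C$ is \emph{normally generated} if the maps $\Sym^mH^0(\cL)\to H^0(\cL^m)$ are all surjective. By a theorem of Green and Lazarsfeld (\cite{GL}, Theorem 1), this holds whenever $\cli(\cL)<c$. A very ample line bundle with $\cli(\cL)=c$ which is not normally generated is called \emph{extremal}. The extremal line bundles form the boundary case of that theorem, and they are understood when the genus is large.

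\begin{thm}[Green--Lazarsfeld, \cite{GL}]\label{GL}
Assume that $C$ is neither hyperelliptic nor bielliptic and that $g>\max\{\binom{c+3}{2},10c+6\}$. Then every extremal line bundle on $C$ has $h^1\le 1$. The value $0$ always occurs, and the value $1$ occurs only on double coverings of smooth plane curves.
\end{thm}

In smaller genus there are other extremal line bundles. Konno \cite{Ko} found some with $h^1=1$ on exceptional curves. Choi, Kim and Kim \cite{CKK} studied the range $g\ge 2c+5$ and found examples with $h^1=2$ on $K3$ sections of genus $2c+5$. They asked whether $h^1\ge 3$ is possible, and whether $h^1\ge 2$ is possible on a curve which lies on no $K3$ surface.

Our first result describes the extremal line bundles of degree at least $g-1$ in the whole range $g\ge 2c+5$, with no condition on $h^1$.

\begin{thm}\label{class}
Assume that $C$ is neither hyperelliptic nor bielliptic and that $g\ge 2c+5$. Let $\cL$ be very ample with $\cli(\cL)=c$ and $\deg\cL\ge g-1$. Then $\cL$ is extremal if and only if, for some $n\ge 1$, there is an effective divisor $D$ of degree $2n+2$ such that
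\begin{enumerate}
\item[(1)] $\langle D\rangle_{\cL}$ is an $n$-plane in which $D$ fails to impose independent conditions on quadrics;
\item[(2)] $\deg\cL(-D)\ge g-1$.
\end{enumerate}
In this case $K\otimes\cL^{-1}(D)$ computes the Clifford index of $C$, has degree at most $g-1$, and has $h^1(\cL)+n+1$ sections.
\end{thm}

When $\deg\cL$ is larger than about $3g/2$, a secant plane as in (1) is already provided by \cite{GL}, Theorem 3, but without (2). Condition (2) is what allows us to bound the genus. It comes from the following theorem on vector bundles.

\begin{thm}\label{rank2}
Assume that $C$ is neither hyperelliptic nor bielliptic and that $g\ge 2c+5$. Let $\cE$ be a semistable bundle of rank two with $\det\cE=K$ and $h^0(\cE)\ge g+1-c$. Then $g=2c+5$ and $\cE\cong\cM\oplus\cM$ with $\cM$ half-canonical.
\end{thm}

Stable bundles with these invariants appear as an undecided case in Lange and Newstead's study of rank two bundles computing Clifford indices \cite{LN}. They are excluded there on trigonal curves of genus $g\ge 17$ and on general tetragonal curves of genus $g\ge 27$. Theorem \ref{rank2} lowers these bounds to $7$ and $9$. Its proof combines a pencil argument of Mukai \cite{Mu} with the degree bound of \cite{CKK}, from which we first remove a possible exception (Proposition \ref{half}).

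We can then determine how large the genus may be when $h^1\ge 2$. Part (1) below is the optimal form of the first assertion of Theorem \ref{GL}.

\begin{thm}\label{bound}
Let $C$ be neither hyperelliptic nor bielliptic, and let $\cL$ be an extremal line bundle on $C$, of any degree, with $h^1(\cL)=h\ge 2$.
\begin{enumerate}
\item[(1)] We have $g\le \frac{(c+6)^2}{8}+1$. Equality occurs, with $h=2$, for every $c\ge 6$ with $c\equiv 2\pmod 4$.
\item[(2)] If $h\ge 3$ and $c$ is sufficiently large in terms of $h$, then
$$g\le \frac{(c+2h+4)^2}{4h+1}-3.$$
Equality occurs for every $h\ge 3$ and every $c=(4h+1)t-2h-4$ with $t\ge 2$ an integer.
\end{enumerate}
\end{thm}

Our examples attaining these bounds lie on $K3$ surfaces. Extremal line bundles with large $h^1$ also exist elsewhere, so that both questions of \cite{CKK} have a positive answer.

\begin{thm}\label{nonK3}
For every $h\ge 2$ there is a curve with $g\ge 2c+5$ which lies on no smooth $K3$ surface and carries an extremal line bundle with $h^1=h$.
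\end{thm}

Theorems \ref{class} and \ref{rank2} are false for $g=2c+2$ (Remark \ref{fail}). We do not decide the two intermediate cases $g=2c+3$ and $g=2c+4$.

\medskip
\noindent{\bf Notations}

We write $K$ for the canonical bundle of $C$, and we sometimes use additive notation for line bundles. We set
$$\cli(\cL)=\deg\cL-2h^0(\cL)+2=g+1-h^0(\cL)-h^1(\cL).$$
The Clifford index $c$ is the minimum of $\cli(\cL)$ over all $\cL$ with $h^0(\cL)\ge 2$ and $h^1(\cL)\ge 2$. Such an $\cL$ \emph{computes the Clifford index} if it attains the minimum, and it is then base point free. Every pencil on $C$ has degree at least $c+2$. The morphism given by $\cL$ is $\phi_{\cL}$, and $\langle D\rangle_{\cL}$ is the span of a divisor $D$ under $\phi_{\cL}$.

\section{Line bundles computing the Clifford index}

In Sections 2, 3 and 4 the curve $C$ is neither hyperelliptic nor bielliptic, so $c\ge 1$. In this section we show that a pencil can be enlarged in only finitely many ways to a series of degree less than $g-1$ computing the Clifford index. We start from results of Keem, Kim and Martens \cite{KKM} and of Choi, Kim and Kim (\cite{CKK}, Proposition 2.4 and Theorem 1.3). The latter extend a theorem of Coppens and Martens \cite{CM}.

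\begin{Prop}[\cite{KKM}, \cite{CKK}]\label{known}
Let $\cM$ compute the Clifford index of $C$, with $\deg\cM\le g-1$.
\begin{enumerate}
\item[(1)] If $h^0(\cM)\ge 4$, then $\phi_{\cM}$ is birational onto its image. If moreover $g\ne 2c+5$, the image lies on no quadric of rank $\le 4$.
\item[(2)] If $g\ge 2c+5$ and $\deg\cM>\frac{3c}{2}+3$, then $g=2c+5$ and $\cM=\cO(F+F')$ for pencils $|F|$, $|F'|$ of degree $c+2$. In particular $\deg\cM=g-1$. Moreover $\cM(F)$ computes the Clifford index.
\end{enumerate}
\end{Prop}

Let $\cN$ be a line bundle and let $P_1,\dots,P_j$ be effective divisors with pairwise disjoint supports. The spaces $H^0(\cN(P_i))/H^0(\cN)$ are linearly independent in $H^0(\cN(\sum P_i))/H^0(\cN)$, as one sees from polar parts. Hence
\begin{equation}\label{sub}
\cli\big(\cN(\textstyle\sum P_i)\big)-\cli(\cN)\le\sum\big(\cli(\cN(P_i))-\cli(\cN)\big).
\end{equation}

Proposition 2.5 of \cite{CKK} gives the next statement except for $\frac{c+2}{2}$-fold coverings of elliptic curves. Step 1 below follows that paper, and Step 2 rules out the exception.

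\begin{Prop}\label{half}
In the situation of Proposition \ref{known}(2), $\cM$ is half-canonical.
\end{Prop}

\begin{proof}
Put $k=c+2$, $F_1=F'$ and $F_2=K-\cM-F$. Then $|F_1|$ and $|F_2|$ are base point free pencils of degree $k$, and $K=2F+F_1+F_2$. Suppose that $F_1\not\sim F_2$.

\emph{Step 1.} The two pencils define a map $C\to\PP^1\times\PP^1$. Let $T$ be the normalization of its image and $\pi:C\to T$ the induced map, of degree $p$. The $|F_i|$ are pulled back from inequivalent pencils on $T$ of degree $b=k/p$, so $b\ge 2$. For general $t\in T$ put $P_t=\pi^*t$. The members of $|F_1|$ and $|F_2|$ containing $P_t$ are $P_t+Q_1$ and $P_t+Q_2$, with $Q_1$ and $Q_2$ disjoint. Since $F+P_t+Q_1+Q_2\sim K-F-P_t$, inequality \eqref{sub} for $\cN=\cO(F+P_t)$ gives $\cli(F+P_t)\le c$. Applying \eqref{sub} to $\cN=\cO(F)$ we get
$$\cli(F+P_{t_1}+\dots+P_{t_j})\le c$$
for general $t_1,\dots,t_j$. For $j\le b$ these divisors have degree at most $2k=g-1$, so they compute the Clifford index. Taking $j=b-1$, Proposition \ref{known}(2) gives $2k-p\le 3k/2$. Hence $b=2$ and $T$ is elliptic. The case $j=1$ shows that $p$ is even. Writing $p=2a$, we have $k=4a$ and
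\begin{equation}\label{count}
h^0(F+\pi^*\xi)=2+ja\quad\text{for general }\xi\in\Pic^j(T),\ j=1,2.
\end{equation}

\emph{Step 2.} The bundle $\pi_*\cO(F)$ is a direct sum of semistable bundles, say of ranks $r_i$ and slopes $\mu_i$. The function $\psi(x)=\sum r_i\max\{\mu_i+x,0\}$ is convex. We have $\psi(0)\le h^0(F)=2$, while $\psi(1)=2+a$ and $\psi(2)=2+2a$ by \eqref{count}. Hence $\psi(x)=2+ax$ on $[0,2]$.

No $\mu_i$ is zero. Otherwise some $\eta\in\Pic^0(T)$ would satisfy $h^0(F+\pi^*\eta)\ge 3$, and so $\cli(F+\pi^*\eta)<c$. Thus the sum $\mathcal G$ of the summands of positive slope has rank $a$ and degree $2$. For every $\eta\in\Pic^0(T)$ the system $|F+\pi^*\eta|$ is therefore a pencil of degree $c+2$, and so it is base point free.

Let $\mathcal P$ be the normalized Poincar\'e bundle on $T\times\Pic^0(T)$; it has $\mathcal P^2=-2$. On $C\times\Pic^0(T)$, with projections $q_1$ and $q_2$, set
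$$\cA=q_1^*\cO(F)\otimes(\pi\times\mathrm{id})^*\mathcal P,\qquad \mathcal V=q_{2*}\cA.$$
Then $\mathcal V$ is the Fourier--Mukai transform of $\mathcal G$, so it has rank $2$ and degree $-a$. Since all the pencils are base point free, $q_2^*\mathcal V\to\cA$ is surjective. Therefore
$$0=c_2(q_2^*\mathcal V^\vee\otimes\cA)=\cA^2-k\deg\mathcal V=-4a+4a^2.$$
Hence $a=1$ and $C$ is bielliptic, a contradiction.
\end{proof}

\begin{Prop}\label{finite}
Let $g\ge 2c+5$ and let $\cA$ be a line bundle with $h^0(\cA)\ge 2$. There are only finitely many effective divisors $D$ such that $\cA(D)$ has degree at most $g-2$ and computes the Clifford index.
\end{Prop}

\begin{proof}
In each degree these divisors form a closed subset of the symmetric product, defined by $\cli(\cA(D))\le c$. Suppose that it contains an irreducible curve $\{D_t\}$. Write $D_t=D_0+P_t$, where $D_0$ is the largest divisor contained in every $D_t$. A general $P_t$ then avoids any given finite set.

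Put $\cN=\cA(D_0)$ and $p=\deg P_t>0$. We have $\deg\cN\ge c+2$ and $\cli(\cN)\ge c$. Proposition \ref{known}(2) gives $\deg\cN+p\le\frac{3c}{2}+3$, so
$$p\le \tfrac c2+1.$$
For general $t_1,\dots,t_j$ let $\cN_j=\cN(P_{t_1}+\dots+P_{t_j})$. By \eqref{sub}, $\cli(\cN_j)\le c$ for all $j\ge 1$. Take the least $j$ with $\deg\cN_j>\frac{3c}{2}+3$. Then
$$\deg\cN_j\le\tfrac{3c}{2}+3+p\le 2c+4\le g-1.$$
So $\cN_j$ computes the Clifford index, and it is half-canonical by Proposition \ref{half}. Now let $t_1$ vary. As $C$ has finitely many theta characteristics, two distinct divisors $P_t$ are linearly equivalent. This gives a pencil of degree $p<c+2$, which is impossible.
\end{proof}

\section{Classification of extremal line bundles}

We begin with the base point free pencil trick in the form used by Mukai \cite{Mu}.

\begin{lem}\label{mukai}
Let $\cE$ be a rank two bundle with $\det\cE=K$, and let $\cA$ be a line bundle generated by two sections. Then $\dim\Hom(\cA,\cE)\ge h^0(\cE)-\deg\cA$.
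\end{lem}

\begin{proof}
The sequence $0\to\cE\otimes\cA^{-1}\to\cE^{\oplus 2}\to\cE\otimes\cA\to 0$ gives $2h^0(\cE)\le h^0(\cE\otimes\cA^{-1})+h^0(\cE\otimes\cA)$. Since $\cE^\vee\otimes K\cong\cE$, the Riemann--Roch Theorem gives $h^0(\cE\otimes\cA)=h^0(\cE\otimes\cA^{-1})+2\deg\cA$.
\end{proof}

If $\det\cE=K$ and $\cN\subset\cE$ is a line subbundle, then $\cE/\cN\cong K\otimes\cN^{-1}$. Hence
\begin{equation}\label{subb}
h^0(\cE)\le h^0(\cN)+h^1(\cN)=g+1-\cli(\cN).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{rank2}.}
Every line subbundle $\cN$ of $\cE$ has $\deg\cN\le g-1$, and $\cli(\cN)\le c$ by \eqref{subb}. So $\cN$ computes the Clifford index if $h^0(\cN)\ge 2$, and in particular if $\deg\cN=g-1$. If $\cE$ has two distinct line subbundles of degree $g-1$, it is their direct sum. The theorem then follows from Propositions \ref{known}(2) and \ref{half}. Suppose that $\cE$ has at most one such subbundle.

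\smallskip
\noindent{\bf Claim:} There is a line bundle $\cA$ with $h^0(\cA)\ge 2$ such that, for every $x\in C$, some nonzero map $\cA\to\cE$ vanishes at $x$ and generates a line subbundle of degree at most $g-2$.

\smallskip
Assume first that $\cE$ has no line subbundle of degree $g-1$. By \cite{CM} there is a base point free pencil $|\cA|$ of degree at most $c+3$. Lemma \ref{mukai} gives $\dim\Hom(\cA,\cE)\ge g-2c-2\ge 3$, while vanishing at $x$ imposes at most two conditions.

Assume next that there is exactly one, say $\cM$. By Proposition \ref{known}(2), $g=2c+5$ and $\cM=\cO(F+F')$. Take $\cA=\cO(F)$. Now $\dim\Hom(\cA,\cE)\ge 4$, so the maps vanishing at $x$ form a space of dimension at least $2$. Those with image in $\cM$ form the space $H^0(F'-x)$, of dimension $1$. This proves the claim.

A nonzero map $\cA\to\cE$ with divisor of zeros $D$ generates a subbundle isomorphic to $\cA(D)$. So every point of $C$ lies in a divisor $D$ such that $\cA(D)$ has degree at most $g-2$ and computes the Clifford index. This contradicts Proposition \ref{finite}. \qed

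\medskip
To pass to normal generation we use the construction of \cite{GL}. Suppose that $\Sym^2H^0(\cL)\to H^0(\cL^2)$ is not surjective. A nonzero functional $\varphi\in H^0(\cL^2)^\vee=H^1(K\otimes\cL^{-2})$ vanishing on the image defines a nonsplit extension
\begin{equation}\label{ext}
0\to K\otimes\cL^{-1}\to\cE\to\cL\to 0
\end{equation}
which is exact on global sections. Thus $\det\cE=K$ and $h^0(\cE)=g+1-\cli(\cL)$. An inclusion $\cL(-D)\to\cL$ lifts to $\cE$ if and only if $\varphi$ vanishes on $H^0(\cL^2(-D))$.

We also use Green's $H^0$-lemma (\cite{Gr}, Theorem 4.e.1): if $\cL$ is globally generated and $h^1(\cL^{m-1})\le h^0(\cL)-2$, then
$$\mu_m:H^0(\cL)\otimes H^0(\cL^m)\to H^0(\cL^{m+1})$$
is surjective.

The next corollary was proved in \cite{CKK} for quadric sections of general $K3$ surfaces.

\begin{cor}\label{theta}
If $g\ge 2c+5$, every line bundle $\cM$ of degree $g-1$ computing the Clifford index is half-canonical and normally generated.
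\end{cor}

\begin{proof}
We have $\cM^2=K$ by Proposition \ref{half}. If $\mu_1$ were not surjective, \eqref{ext} would be a nonsplit extension of $\cM$ by $\cM$. Its middle term is semistable, so it is isomorphic to $\cM\oplus\cM$ by Theorem \ref{rank2}. But every nonzero map $\cM\to\cM\oplus\cM$ splits. Hence $\mu_1$ is surjective.

Since $h^0(\cM)=\frac c2+3\ge 4$, the map $\phi_{\cM}$ is birational. So $\mu_2:H^0(\cM)\otimes H^0(K)\to H^0(K\otimes\cM)$ is surjective by Castelnuovo's theorem (\cite{ACGH}, p.~151). For $m\ge 3$ the $H^0$-lemma applies. Thus the section ring of the ample bundle $\cM$ is generated in degree one, which also shows that $\cM$ is very ample.
\end{proof}

\noindent{\bf Proof of Theorem \ref{class}.}
Suppose that $D$ satisfies (1) and (2). Then $\deg\cL^2(-D)>2g-2$, so $H^0(\cL^2)\to H^0(\cL^2|_D)$ is surjective. By (1), $\cL$ is not normally generated. Moreover $\cli(\cL(-D))=c$ and
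$$h^0(\cL(-D))\ge h^1(\cL(-D))=h^1(\cL)+n+1\ge 2,$$
which gives the last assertion of the theorem.

Conversely, let $\cL$ be extremal. If $\deg\cL\le g$, then $h^1(\cL)\ge h^0(\cL)-1\ge 2$, so $\cL$ computes the Clifford index. Degree $g-1$ is excluded by Corollary \ref{theta}. Degree $g$ is excluded by Proposition \ref{known}(2) applied to $K\otimes\cL^{-1}$, because $g-2>\frac{3c}{2}+3$. Hence $\deg\cL\ge g+1$, that is, $h^1(\cL)\le h^0(\cL)-2$. By the $H^0$-lemma, $\mu_m$ is surjective for all $m\ge 2$. So $\mu_1$ is not surjective, and we obtain an extension \eqref{ext} with $h^0(\cE)=g+1-c$.

By Theorem \ref{rank2}, $\cE$ is not stable. Let $\cN\subset\cE$ be a line subbundle of degree at least $g-1$. Since $\deg (K\otimes\cL^{-1})<g-1$, the map $\cN\to\cL$ is nonzero. Thus $\cN=\cL(-D)$ with $D$ effective, and $D\ne 0$ because \eqref{ext} does not split.

Let $n=\dim\langle D\rangle_{\cL}$. By \eqref{subb} we have $\cli(\cN)\le c$, which means $\deg D\ge 2n+2$. As $\cL$ is very ample, this forces $n\ge 1$. Then
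$$h^0(\cN)\ge h^1(\cN)=h^1(\cL)+\deg D-n-1\ge 2.$$
Hence $\cli(\cN)=c$ and $\deg D=2n+2$. Finally, $\varphi$ vanishes on $H^0(\cL^2(-D))$. It therefore induces a nonzero functional on $H^0(\cL^2|_D)$ which vanishes on all quadrics. \qed

\section{Extremal line bundles $\cL$ with $h^1(\cL)\ge 2$}

In this section we prove the two inequalities of Theorem \ref{bound}. The cases of equality are constructed in Section 5. We use three genus bounds for a nondegenerate integral curve of degree $d$ in $\PP^r$.
\begin{itemize}
\item Castelnuovo's bound implies $g\le d^2/(2r-2)$.
\item If $r=3$, $d>s(s-1)$ and the curve lies on no surface of degree less than $s$, then $g\le 1+\frac d2(s+\frac ds-4)$ (Halphen's bound; \cite{GP}, \cite{Ha}).
\item If $r$ and $s\ge r-1$ are fixed and the curve lies on no surface of degree less than $s$, then $g\le d^2/(2s)+O(d)$ (\cite{CCD}).
\end{itemize}

Let $g\ge 2c+6$, and let $\cH$ compute the Clifford index, with degree $d=c+2r\le g-1$ and $r=h^0(\cH)-1\ge 3$. By Proposition \ref{known}, $\phi_{\cH}$ is birational, $d\le\frac{3c}{2}+3$, and the image lies on no quadric of rank $\le 4$. The quadratic forms of rank $\le 4$ in $r+1$ variables form a cone of dimension $4r-2$. Hence
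\begin{equation}\label{quad}
\operatorname{rank}\big(\Sym^2H^0(\cH)\to H^0(\cH^2)\big)\ge 4r-2.
\end{equation}

\begin{lem}\label{cast}
In this situation $g\le (c+6)^2/8+1$.
\end{lem}

\begin{proof}
Suppose that $r=3$. Then $d=c+6\le\frac{3c}{2}+3$, so $d\ge 12$, and the image lies on no quadric. For $d=12$, Halphen's bound with $s=3$ gives $g\le 19$, as required. For $d>12$ the bound with $s=4$ gives the result, provided the image lies on no cubic surface.

Such a cubic would be irreducible. Its equation can be written as $x_1x_2x_3=wq$, where $w,x_1,x_2,x_3$ are linear and no $x_i$ is proportional to $w$. Indeed, having a plane section which splits into lines is a closed condition, and it holds for smooth cubics. On $C$ we get $\operatorname{div}w\le\sum\operatorname{div}x_i$. So for some $i$ the sections $w$ and $x_i$ have at least $d/3$ common zeros. Then $x_i/w$ has degree at most $2d/3<d-4=c+2$, which is impossible.

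Suppose that $r\ge 4$. Let $\alpha_j=h^0(\cH^j)-h^0(\cH^{j-1})$ be the number of conditions that a general hyperplane section imposes on $|\cH^j|$. Then $g=\sum_{j\ge 1}(d-\alpha_j)$, and uniform position (\cite{ACGH}, Chapter III) gives $\alpha_{i+j}\ge\min\{d,\alpha_i+\alpha_j-1\}$. We have $\alpha_1=r$, and $\alpha_2\ge 3r-3$ by \eqref{quad}. Therefore
$$\alpha_{2i}\ge\min\{d,(3r-4)i+1\},\qquad \alpha_{2i+1}\ge\min\{d,(3r-4)i+r\}.$$
The first two terms of the sum add up to at most $2c+3$. Since $r\ge 4$, we have $d-\alpha_j\le\max\{0,c+8-4j\}$ for $j\ge 3$. Hence
$$g\le 2c+3+\frac{(c-2)^2}{8}=\frac{(c+6)^2}{8}-1.$$
\end{proof}

\noindent{\bf Proof of the inequality in Theorem \ref{bound}(1).}
Since $(c+6)^2/8+1\ge 2c+5$, we may assume $g\ge 2c+6$. If $\deg\cL\le g-1$, apply Lemma \ref{cast} to $\cH=\cL$. Here $h^0(\cL)\ge 4$, because smooth plane curves are projectively normal. Otherwise apply the lemma to the bundle $\cH=K\otimes\cL^{-1}(D)$ of Theorem \ref{class}, which has $h+n+1\ge 4$ sections. \qed

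\medskip
For the second inequality we need pencils of small degree on rational surfaces.

\begin{lem}\label{rational}
Let $H$ be a nef divisor on a smooth rational surface $X$ with $K_X\cdot H\le -2$. Then there is a divisor $F$ with $h^0(X,F)\ge 2$ and $2H\cdot F\le H^2+2$.
\end{lem}

\begin{proof}
We may blow up $X$, pull back $H$ and push forward $F$. So assume that $X$ is obtained from $\PP^2$ by $N\ge 9$ blow-ups, with the usual basis $l,e_1,\dots,e_N$ of $\Pic X$. Put
$$\omega_0=l,\quad \omega_1=l-e_1,\quad \omega_2=2l-e_1-e_2,\quad \omega_j=3l-e_1-\dots-e_j\ \ (j\ge 3).$$
The $e_i$ are effective, and $h^0(\omega_j)\ge 2$ for $j\le 8$. Consider the Weyl group, generated by the permutations of the $e_i$ and the reflection in $l-e_1-e_2-e_3$. It fixes $K_X$, and the two properties just stated hold for every basis in the orbit of the given one. For the blow-up of general points this follows from Cremona transformations \cite{Na}, and for $X$ it follows by semicontinuity.

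Choose a basis in the orbit which minimizes $a=H\cdot l$, and write $H=al-\sum m_ie_i$ with $m_1\ge\dots\ge m_N\ge m_{N+1}=0$. Minimality gives $a\ge m_1+m_2+m_3$. Hence $H=\sum c_j\omega_j$ with the nonnegative integers $c_0=a-m_1-m_2-m_3$ and $c_j=m_j-m_{j+1}$ for $j\ge 1$. Set
$$u=\sum_{j\le 8}c_j,\qquad v=\sum_{j\ge 9}c_j,\qquad \mu=\min_{j\le 8}H\cdot\omega_j.$$
For $j\ge 9$ we have $K_X\cdot\omega_j\ge 0$ and $H\cdot\omega_j\ge -K_X\cdot H\ge 2$. So $u\ge 1$ and $H^2\ge u\mu+2v$. If $u\ge 2$, then $H^2\ge 2\mu$. If $u=1$, then $\mu\le H\cdot\omega_1\le 2+2v$, and so $H^2\ge 2\mu-2$.
\end{proof}

\noindent{\bf Proof of the inequality in Theorem \ref{bound}(2).}
Fix $h\ge 3$, and suppose that there are counterexamples with $c$ arbitrarily large. Implied constants will depend only on $h$.

For large $c$ we have $g\ge 2c+6$ and $\deg\cL=2g-c-2h\ge g-1$. Let $D$ and $n$ be as in Theorem \ref{class}. Put $\cH=K\otimes\cL^{-1}(D)$, $r=h+n$ and $d=c+2r$. Since $d\le\frac{3c}{2}+3$, Castelnuovo's bound shows that $r$ is bounded. Hence $d=c+O(1)$ and
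\begin{equation}\label{big}
g\ge\frac{d^2}{4h+1}-O(d).
\end{equation}
By Castelnuovo's bound and \cite{CCD}, the curve $\phi_{\cH}(C)\subset\PP^r$ lies on an integral surface $S$ of degree $\delta\le 2h\le 2r-2$. As $d$ is large, it does not lie in the singular locus of $S$.

Let $X$ be the minimal resolution of the normalization of $S$, let $H$ be the hyperplane class on $X$, and let $C'\subset X$ be the birational image of $C$. No $(-1)$-curve on $X$ has $H$-degree $0$. If $F$ is a divisor with $H\cdot F<d$, then no member of $|F|$ contains $C'$. This shows that $h^0(X,H)=r+1$, and that
\begin{equation}\label{pencil}
F\cdot C'\ge c+2=d-2r+2\quad\text{if } h^0(X,F)\ge 2 \text{ and } H\cdot F<d.
\end{equation}

Project $S$ generically to $\PP^3$. The conductor of this projection gives a divisor $\Delta\sim(\delta-4)H-K_X$ whose non-exceptional part is effective. Since $K_X$ is nef on the exceptional curves, $\Delta$ is effective. As $H\cdot\Delta$ is bounded, $C'$ is not a component of $\Delta$. Thus $K_X\cdot C'\le(\delta-4)d$, and adjunction gives
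\begin{equation}\label{square}
C'^2\ge\frac{2d^2}{4h+1}-O(d).
\end{equation}

A general $Y\in|H|$ is smooth and irreducible, and maps birationally to a hyperplane section of $S$. Let $\gamma$ be its genus. We have $h^0(Y,H)\ge r$. If $H|_Y$ is nonspecial, then $\delta+1-\gamma\ge r$, so
$$\kappa:=-K_X\cdot H=\delta+2-2\gamma\ge 2r-\delta\ge 2,$$
and $X$ is birationally ruled. This leaves three cases.

\smallskip
\emph{Case 1: $H|_Y$ is nonspecial and $X$ is ruled over a curve of genus $q\ge 1$.}
Let $f$ be a general fibre and $\lambda=H\cdot f$. If $\lambda\le r-2$, then $h^0(X,H-f)\ge 2$, and \eqref{pencil} gives $f\cdot C'\le 2r-2$. Since $q\le\gamma$ is bounded, a pencil pulled back from the base curve then contradicts \eqref{pencil}. Hence $\lambda\ge r-1\ge\delta/2$.

Contract $X$ to a geometrically ruled surface, and let $m_i\in[0,\lambda]$ be the $H$-degrees of the total exceptional divisors. Computing $H^2+\lambda K_X\cdot H$ gives
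$$\delta=\lambda\kappa+(2q-2)\lambda^2+\sum m_i(\lambda-m_i).$$
So $q=1$, $\kappa=2$, $\delta=2\lambda=2r-2$, and each $m_i$ is $0$ or $\lambda$. Suppose that there is a last exceptional curve $e$. Then $K_X\cdot(f-e)=-1$, so the rest of its fibre also contains a $(-1)$-curve. This gives $0<H\cdot e<\lambda$, a contradiction.

Hence $X$ is geometrically ruled and $H\equiv-\frac\lambda2K_X+f$. Since $\lambda\ge 3$, a section of negative self-intersection would have negative $H$-degree. So there is none, and $-K_X$ is nef. Kawamata--Viehweg vanishing now gives $h^0(X,H)=(\delta+\kappa)/2=r$, a contradiction.

\smallskip
\emph{Case 2: $H|_Y$ is nonspecial and $X$ is rational.}
Now $\delta+1-\gamma=r$. Restriction to $Y$ gives
$$h^0(X,2H)\le (r+1)+(2\delta+1-\gamma)=\delta+2r+1.$$
By \eqref{quad}, $\delta\ge 2r-3\ge 2h-1\ge 5$. Lemma \ref{rational} provides $F$ with $h^0(X,F)\ge 2$ and $H\cdot F\le\lfloor\delta/2\rfloor+1\le 2\delta/3$. Passing to the moving part, we may assume $F^2\ge 0$. The Cauchy--Schwarz inequality in the negative definite space $H^\perp$ gives
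$$F\cdot C'\le\frac{d\,(H\cdot F)}{\delta}\Big(1+\sqrt{1-\delta C'^2/d^2}\Big).$$
By \eqref{square}, the quantity under the root is at most $\frac{3}{4h+1}+O(1/d)$, and $\frac{3}{4h+1}\le\frac{3}{13}$. So $F\cdot C'\le 0.99\,d$ for large $d$, contradicting \eqref{pencil}.

\smallskip
\emph{Case 3: $H|_Y$ is special.}
By Clifford's Theorem, $\delta=2r-2$ and the general hyperplane section of $S$ is a canonical curve of genus $r\ge 4$. Hence $n=1$, $r=h+1$ and $\delta=2h$. It also follows that $S$ is normal and arithmetically Gorenstein, that $\omega_S\cong\cO_S$, and that the ideal of $S$ is generated in degrees at most $3$. As the resolution is minimal, $-K_X$ is equivalent to an effective exceptional divisor, possibly zero. In particular $2g-2\le C'^2$.

The divisor $D$ has degree $4$, and it spans a line $\ell$ under $\phi_{\cH}$ because $h^0(\cH(-D))=h=r-1$. For every $P\le D$ of degree $2$, the very ampleness of $\cL$ gives
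$$h^0(\cH(-P))=h^1(\cL(P-D))=h=h^0(\cH)-2.$$
So $\phi_{\cH}$ embeds $D$ in $\ell$. Thus $\ell\cap S$ has length at least $4$, and $\ell\subset S$.

Let $\Gamma\subset X$ be the strict transform of $\ell$. Then $H\cdot\Gamma=1$, and $\Gamma^2\ge-2$ since $K_X\cdot\Gamma\le 0$. The bundle $\cH(-D)$ computes the Clifford index, so the hyperplanes through $\ell$ have base divisor exactly $D$ on $C$. Hence $j:=\Gamma\cdot C'\le 4$.

Put $R=2H+\Gamma$. If $\Gamma^2\ge-1$, then $R^2\ge 8h+3$. The Hodge Index Theorem gives $2g-2\le(2d+4)^2/(8h+3)$, contradicting \eqref{big}. So $\Gamma^2=-2$, $R\cdot\Gamma=0$ and $R^2=8h+2$. For large $d$ the Hodge Index Theorem now gives
$$2g-2\le C'^2\le\frac{(2d+j)^2}{8h+2}-\frac{j^2}{2}\le\frac{(2d+4)^2}{8h+2}-8.$$
Since $d=c+2h+2$, this is the inequality which was assumed to fail. \qed

\section{Examples and questions}

All our examples come from $4$-secant lines.

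\begin{lem}\label{construct}
Let $\cH$ compute the Clifford index of a curve $C$, with $\deg\cH\le g-1$. Assume that $\cH$ and $K\otimes\cH^{-1}$ are very ample, and let $D$ be an effective divisor of degree $4$ such that $\langle D\rangle_{\cH}$ is a line. Then $\cL=K\otimes\cH^{-1}(D)$ is extremal, with $h^1(\cL)=h^0(\cH)-2$.
\end{lem}

\begin{proof}
We have $h^1(\cL)=h^0(\cH(-D))=h^0(\cH)-2$, so $\cli(\cL)=c$. Let $P$ be effective of degree $2$, and let $Q$ be the greatest common divisor of $P$ and $D$. Since $K\otimes\cH^{-1}$ is very ample, $H^0(\cH(P-Q))=H^0(\cH)$. Hence $H^0(\cH(P-D))=H^0(\cH(Q-D))$. This equals $H^0(\cH(-D))$, because $D-Q$ has degree at least $2$ and so spans the line. Thus $\cL$ is very ample.

By the Riemann--Roch Theorem, $\langle D\rangle_{\cL}$ is a line, so $D$ imposes only three conditions on quadrics. It imposes four on $|\cL^2|$, since $\deg\cL^2(-D)>2g-2$.
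\end{proof}

In the next two examples we use the following theorem (\cite{GL2}; see also \cite{Ma}). If $C$ lies on a $K3$ surface $X$ and $c<\lfloor\frac{g-1}{2}\rfloor$, then $c=N\cdot(C-N)-2$ for some $N\in\Pic X$ with $h^0(X,N)\ge 2$ and $h^0(X,C-N)\ge 2$.

\begin{ex}
Let $X\subset\PP^3$ be a quartic with $\Pic X=\mathbb ZH$, and let $D$ be its intersection with a general line. Let $C\in|mH|$ be a smooth curve through $D$, with $m\ge 3$. Then $g=2m^2+1$. By the theorem just quoted, $c=4m-6$ and $\cO_C(1)$ computes it. Lemma \ref{construct} gives an extremal line bundle with $h^1=2$, and equality holds in Theorem \ref{bound}(1).
\end{ex}

\begin{ex}
Let $h\ge 3$. By a theorem of Oguiso (\cite{Og}; see \cite{Kn}, Theorem 1.1) there is a $K3$ surface $X\subset\PP^{h+1}$ of degree $2h$ containing a line $\Gamma$, with $\Pic X=\mathbb ZH\oplus\mathbb Z\Gamma$. The class $R=2H+\Gamma$ is nef, with $R\cdot\Gamma=0$ and $R^2=8h+2$. All its intersection numbers are divisible by $4h+1$, so it is base point free by \cite{SD}. For $t\ge 2$ choose a smooth curve
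$$C\in|(t-2)R+4H|=|tR-2\Gamma|.$$
Then $C-H$ is very ample, and
$$C\cdot\Gamma=4,\qquad C\cdot H=(4h+1)t-2,\qquad g=(4h+1)t^2-3.$$
Hence $c\le\cli(\cO_C(1))\le(4h+1)t-2h-4<\lfloor\frac{g-1}{2}\rfloor$.

Write the class $N$ of the quoted theorem as $\frac x2R+z\Gamma$, with $x\in\mathbb Z$ and $z\in\frac x2+\mathbb Z$. Both $N$ and $C-N$ have positive degree on $R$, so $1\le x\le 2t-1$. Moreover
$$N\cdot(C-N)=\frac{4h+1}{2}\,x(2t-x)+2z(z+2).$$
The last term is at least $-\frac32$ for odd $x$, and at least $-2$ for even $x$. So the minimum occurs at $x=1$, and it equals $(4h+1)t-2h-2$.

Therefore $c=(4h+1)t-2h-4$, and $\cO_C(1)$ computes it and has $h+2$ sections. Lemma \ref{construct}, with $D=\Gamma|_C$, gives an extremal line bundle with $h^1=h$. Equality holds in Theorem \ref{bound}(2), whose proof is now complete.
\end{ex}

For Theorem \ref{nonK3} we use Bogomolov's theorem in the manner of Reider and Lazarsfeld (see \cite{La}, and \cite{HLU} for complete intersections).

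\begin{lem}\label{bog}
Let $C$ be a smooth curve on a smooth projective surface $X$, and let $\Lambda$ be a base point free pencil of degree $b$ on $C$, with $C^2>4b$. Then there is $N\in\Pic X$ with
$$N\cdot(C-N)\le b,\qquad 2N\cdot C<C^2,$$
such that $\Lambda$ is the moving part of the restriction to $C$ of a pencil in $|N|$.
\end{lem}

\begin{proof}
Let $s_1,s_2\in H^0(\cA)$ span $\Lambda$. The kernel $\mathcal F$ of $(s_1,s_2):\cO_X^{\oplus 2}\to\cA$ is locally free, with $c_1=-C$ and $c_2=b$. By Bogomolov's theorem it has a destabilizing subsheaf $\cO_X(-N)$, with $N\cdot(C-N)\le b$ and $C-2N$ in the positive cone. In particular $2N\cdot C<C^2$, so $H^0(X,N)$ injects into $H^0(C,N|_C)$. The map $\cO_X(-N)\to\cO_X^{\oplus 2}$ is a nonzero pair $(u_1,u_2)$ with $u_1s_1+u_2s_2=0$ on $C$. Hence $(u_1,u_2)|_C=v\cdot(s_2,-s_1)$ for a nonzero section $v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{nonK3}.}
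Put $r=h+1$ and $a=2r+3$, and fix a set $D$ of four collinear points in $\PP^r$. Take $r-1$ very general forms of degree $a$ vanishing on $D$. The first $r-2$ define a smooth surface $Y$ of degree $\delta=a^{r-2}$. All of them together define a smooth curve $C$ of degree $d=a\delta$, and $2g-2\ge ad$ by adjunction.

\smallskip
\emph{Step 1: pencils of small degree.}
We have $\Pic Y=\mathbb ZH$. Indeed, the first $r-3$ forms define a smooth threefold with Picard group $\mathbb ZH$ and $h^{2,0}=0$. On its blow-up along $D$, the strict transform of $Y$ is a very general member of a very ample system, and it has $p_g>0$. So the Noether--Lefschetz Theorem \cite{Mo} applies.

Apply Lemma \ref{bog} on $Y$ with $b<2(a-2)\delta=2d-4\delta$. Then $N=jH$ with $1\le j<a/2$ and $j(a-j)\delta\le b$, so $j=1$. Thus every base point free pencil on $C$ of degree less than $2d-4\delta$ is a projection from an $(r-2)$-plane.

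\smallskip
\emph{Step 2: the Clifford index.}
Let $e$ be $2r-2$ or $2r-1$. Suppose that an $(r-2)$-plane $\Pi$ meets $C$ in length at least $e$ and contains exactly $j$ points of $D$. Then $j\in\{0,1,4\}$, and $C\cap\Pi$ contains a curvilinear scheme $Z\supset D\cap\Pi$ of length $e$.

For given $j$, the planes $\Pi$ depend on at most $2r-2-j$ parameters. The schemes $Z\subset\Pi$ depend on at most $(e-j)(r-2)$ more. The scheme $Z\cup D$ has length at most $a$, so it imposes independent conditions on forms of degree $a$. Containing $Z$ therefore imposes $(e-j)(r-1)$ conditions on our $r-1$ forms. So for general $C$ the pairs $(\Pi,Z)$ form a family of dimension at most $2r-2-e$.

By Step 1, $C$ has no pencil of degree less than $d-2r+2$, and only finitely many of that degree. By \cite{CM}, a curve either has a pencil of degree $c+2$ or has infinitely many minimal pencils, of degree $c+3$. Hence $c\ge d-2r$, and $\cO_C(1)$ computes the Clifford index. In particular $g\ge 2c+5$. Lemma \ref{construct} gives an extremal line bundle with $h^1=r-1=h$.

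\smallskip
\emph{Step 3: $C$ lies on no $K3$ surface.}
Suppose that $C$ lies on a $K3$ surface $X$, so that $C^2=2g-2\ge ad$ on $X$. Let $\Lambda\subset|\cO_C(1)|$ be a base point free pencil, and let $N\in\Pic X$ be given by Lemma \ref{bog}. The Hodge Index Theorem gives $N^2\le(N\cdot C)^2/C^2<\frac12N\cdot C$. As $N\cdot C\le d+N^2$, we get first $N\cdot C<2d$, then $N^2\le 4\delta$, and finally
$$N\cdot C\le d+4\delta<2d-4\delta,$$
since $a\ge 9$.

The moving part of the restriction of $|N|$ to $C$ has degree at least $d$, because it contains $\Lambda$ up to base points. Step 1, applied to a general pencil in it, shows that its degree is at most $d$. So it is a subsystem of $|\cO_C(1)|$ containing $\Lambda$. Since $\Pic X$ is countable, a very general choice of $\Lambda$ yields an $N$ for which this subsystem is all of $|\cO_C(1)|$.

By \cite{SD}, the moving part of $|N|$ then maps $X$ onto a surface of degree at most $2r-2$ in $\PP^r$ containing $C$. As $d>(2r-2)a$, this surface lies on every hypersurface of degree $a$ through $C$. This is absurd, because these hypersurfaces cut out $C$. \qed

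\begin{rmk}\label{fail}
Let $C$ be a general curve of even genus $g\ge 10$ generating the Picard group of a $K3$ surface. It is Brill--Noether general, so $g=2c+2$. Voisin \cite{Vo} showed that $C$ carries a stable rank two bundle with canonical determinant and $g+1-c$ sections, and that $K\otimes\cA^{-1}$ is not normally generated when $|\cA|$ is a minimal pencil. So $K\otimes\cA^{-1}$ is extremal with $h^1=2$. On the other hand, no line bundle with $h^0\ge 4$ and $h^1\ge 4$ computes the Clifford index of $C$. Thus Theorems \ref{class} and \ref{rank2} both fail for $g=2c+2$.
\end{rmk}

We close with two questions which our methods leave open.

\begin{question}
Can a curve with $g=2c+3$ or $g=2c+4$, neither hyperelliptic nor bielliptic, carry a stable rank two bundle with canonical determinant and $g+1-c$ sections?
\end{question}

\begin{question}
Does the bound of Theorem \ref{bound}(2) hold for every $c$, provided $g\ge 2c+5$ and $\deg\cL\ge g-1$?
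\end{question}

\end{document}
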